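\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Ordered random walks with non-identically distributed steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We condition $k$ independent copies of a random walk to keep their order. The steps $\xi_1,\xi_2,\dots$ are independent and centred, but their law may change arbitrarily with time. We find the exact condition under which the theorem of Eichelsbacher and K\"onig holds in this setting, including the regular function, the tail of the exit time and the convergence towards Dyson's Brownian motions. With $b_n^2$ the variance accumulated by time $n$, it consists of Lindeberg's condition and the convergence of $\sum_n\E\psi(|\xi_n|/b_n)$, where $\psi(u)=u^3$ for $u\le1$ and $\psi(u)=u^{k-1}$ for $u>1$. For $k\ge3$ the series alone decides. Under a Lyapunov condition, its partial sums also give the size of the correction to the Brownian rate when it diverges.}
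\end{quote}

\section{Introduction and main result}

\subsection{Dyson's Brownian motions and ordered walks.}

Fix $k\ge2$, put $p=\frac k2(k-1)$, and let
$$
W=\{x\in\R^k\colon x_1<\dots<x_k\},\qquad \Delta(x)=\prod_{i<j}(x_j-x_i)
$$
be the Weyl chamber and the Vandermonde determinant. Kill a standard Brownian motion $B$ on $\R^k$ at its exit time $T$ from $W$. Then $\Delta$ is a positive harmonic function, and the Doob transform with $\Delta$ is called {\it Dyson's Brownian motions} \cite{Dy62}. Put
$$
\gamma(\d z)=\frac{\Delta(z)\,\e^{-|z|^2/2}}{(2\pi)^{k/2}\prod_{l=0}^{k-1}l!}\,\d z\quad\mbox{on }W,\qquad K=\gamma(W).
$$
The probability measure $\Delta\,\d\gamma$ is the Hermite ensemble. Dyson's Brownian motions can be started at the origin, and their law at time $t$ is then this ensemble dilated by $\sqrt t$, see \cite{OY02}.

Eichelsbacher and K\"onig \cite[Theorem~1.1]{EK08} built the analogous process from $k$ random walks $X=(X_1,\dots,X_k)$ with i.i.d.\ steps. Writing $\tau$ for the exit time from $W$, they showed that $V(x)=\Delta(x)-\E_x[\Delta(X(\tau))]$ is a positive regular function, that $\P_x(\tau>n)\sim KV(x)n^{-p/2}$, and that the transformed walk converges towards Dyson's Brownian motions. They needed a local limit theorem and many moments. Denisov and Wachtel \cite{DW10} removed the first assumption and reduced the second to $k-1$ moments for $k\ge4$ and $2+\delta$ moments for $k=3$. Denisov, FitzGerald and Zhang \cite{DFZ25} lowered the condition for $k=3$ to $\E[\xi^2\log(1+|\xi|)]<\infty$. Certain regularly varying tails lead to a different rate \cite{DW12}, and general cones are treated in \cite{DW15}.

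All these papers assume that the law of the steps does not depend on time. A particular class of inhomogeneous non-colliding chains is studied in \cite{AN26}. For general independent steps, the closest earlier work is that of Denisov, Sakhanenko and Wachtel \cite{DSW18} on the half-line, which covers $k=2$. Under Lindeberg's condition they show that the survival probability has the Brownian rate up to a slowly varying factor. They also give a sufficient condition, and a different necessary one, for this factor to converge to a positive constant.

In this paper we drop the assumption of identically distributed steps for every $k$, and we give a condition that is both necessary and sufficient. As far as we know, it is new even for $k=2$.

\subsection{Ordered random walks with independent steps.}

Let $\xi_1,\xi_2,\dots$ be real random variables, and let $Y_a(n)$, for $1\le a\le k$ and $n\ge1$, be independent, with $Y_a(n)$ distributed as $\xi_n$. Under $\P_{m,x}$, the walk $X$ starts at time $m$ in $x\in W$ and has the steps $X(n)-X(n-1)=Y(n)=(Y_1(n),\dots,Y_k(n))$. We write $\P_x=\P_{0,x}$ and $\tau=\inf\{n\ge m\colon X(n)\notin W\}$. A common drift does not affect the order, so we always make the

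\medskip
\noindent{\bf Centering Assumption.} {\it We have $\E\xi_n=0$, $\sigma_n^2=\E\xi_n^2<\infty$ and $b_n^2:=1+\sigma_1^2+\dots+\sigma_n^2\to\infty$.}
\medskip

For $r\ge1$ we say that $(L_r)$ holds if
$$
\lim_{n\to\infty}b_n^{-r}\sum_{l\le n}\E\big[|\xi_l|^r;|\xi_l|>\eps b_n\big]=0\qquad\mbox{for every }\eps>0.
$$
For $r>2$ this is Lyapunov's condition of order $r$. Two conditions will decide the behaviour of the walk.

\medskip
\noindent{\bf Lindeberg Condition.} {\it $(L_2)$ holds.}

\medskip
\noindent{\bf Series Condition.} {\it We have $\Sigma_\infty<\infty$, where}
$$
\Sigma_n=\sum_{l\le n}\lambda_l,\qquad \lambda_l=\E\psi(|\xi_l|/b_l),\qquad
\psi(u)=\begin{cases}u^3,&0\le u\le1,\\ u^{k-1},&u>1.\end{cases}
$$

By Kronecker's lemma, the Series Condition implies $(L_{k-1})$, and for $k\ge3$ it implies the Lindeberg Condition. The regular function now depends on time:
\begin{equation}\label{Vdef}
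V(m,x)=\Delta(x)-\E_{m,x}[\Delta(X(\tau))].
\end{equation}
The Doob transform $\widehat\P_{m,x}$ has, up to time $n$, the density $1_{\{\tau>n\}}V(n,X(n))/V(m,x)$ with respect to $\P_{m,x}$. We also put
$$
\Delta_b(x)=\prod_{i<j}(b+|x_j-x_i|),\qquad X^{(n)}(t)=b_n^{-1}X\big(\max\{l\colon b_l^2\le tb_n^2\}\big),
$$
where $\max\emptyset=0$.

\begin{theorem}\label{main}
Assume the Lindeberg Condition and the Series Condition. Then the following hold for all $m\ge0$ and $x\in W$.
\begin{enumerate}
\item[(i)] $\Delta(X(\tau))$ is integrable under $\P_{m,x}$.
\item[(ii)] $V$ is positive, and $\E_{m,x}[V(m+1,X(m+1));\tau>m+1]=V(m,x)$.
\item[(iii)] On every finite time interval, $\P_{m,x}(\,\cdot\mid\tau>N)$ converges to $\widehat\P_{m,x}$ in total variation as $N\to\infty$.
\item[(iv)] We have $b_n^p\,\P_{m,x}(\tau>n)\to KV(m,x)$, and the law of $X(n)/b_n$ given $\{\tau>n\}$ converges weakly to $\gamma/K$.
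\item[(v)] As $b\to\infty$, $V(l,y)=\Delta(y)+o(\Delta_b(y))$, uniformly in $y\in W$ and in $l$ with $b_l\le b$.
\item[(vi)] The process $X^{(n)}$ converges weakly towards Dyson's Brownian motions. The limit starts at $x$ under $\widehat\P_{0,b_nx}$, and at the origin under $\widehat\P_{0,x}$.
\end{enumerate}
\end{theorem}

Neither condition can be weakened.

\begin{theorem}\label{converse}
If the Lindeberg Condition holds and $\Sigma_\infty=\infty$, then $b_n^p\,\P_x(\tau>n)\to\infty$ for every $x\in W$. Moreover, the assertions {\rm(i)--(vi)} hold if and only if both conditions hold. For $k\ge3$, they hold if and only if $\Sigma_\infty<\infty$.
\end{theorem}

With slightly more integrability, the series also measures how far the Brownian rate fails.

\begin{theorem}\label{slow}
Assume the Lindeberg Condition and $(L_r)$ for some $r>k-1$. Fix $x\in W$ and put $U_n=\E_x[\Delta(X(n));\tau>n]$. Then $\P_x(\tau>n)\sim KU_nb_n^{-p}$, and the law of $X(n)/b_n$ given $\{\tau>n\}$ converges weakly to $\gamma/K$. Furthermore, $U_n/U_m\to1$ if $n\ge m\to\infty$ with $b_n/b_m$ bounded, and there are $c,C>0$ such that
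\begin{equation}\label{logU}
c\,\Sigma_n-C\le\log U_n\le C\,\Sigma_n+C,\qquad n\ge1.
\end{equation}
\end{theorem}

The two branches of $\psi$ describe two ways of gaining on Brownian motion. The power $k-1$ comes from an outer walker that jumps far away from the others. The cubic term comes from the overshoot of two neighbours. Here are three examples.

\smallskip
{\it Identically distributed steps.} The Series Condition is automatic for $k=2$. It reads $\E[\xi^2\log(1+|\xi|)]<\infty$ for $k=3$, and $\E|\xi|^{k-1}<\infty$ for $k\ge4$. These are the sufficient conditions of \cite{DW10,DFZ25}. In this case the cubic part of the series always converges.

{\it Growing variances.} Let $\xi_n=\e^{n^\beta}\eta_n$, where $0<\beta<1$ and the $\eta_n$ are standard normal variables or fair signs. Then $\lambda_n\asymp n^{3(\beta-1)/2}$. So the Brownian rate holds if and only if $\beta<\frac13$. The logarithm of $b_n^p\P_x(\tau>n)$ has order $\log n$ for $\beta=\frac13$, and order $n^{(3\beta-1)/2}$ for $\beta>\frac13$.

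{\it Random environment.} Let $k\ge4$, and draw the centred laws of the $\xi_n$ in an i.i.d.\ way. Write $\mathbf E$ for the average over this choice, and assume $0<\mathbf E\sigma_1^2<\infty$. By the three series theorem, (i)--(vi) hold for almost every environment if and only if $\mathbf E[(\E|\xi_1|^{k-1})^{2/(k-1)}]<\infty$.
\smallskip

Our proofs follow the expectation of $\Delta$ on the survival event, as do \cite{EK08,DW10,DSW18}. The main new tools are a sharp bound on the overshoot (Lemma~\ref{signs}), an inequality for the Vandermonde determinant (Lemma~\ref{jump}), and a lower bound for the mass near a wall (Lemma~\ref{wall}). Two questions remain open. We do not find the order of $\P_x(\tau>n)$ when $\Sigma_\infty=\infty$ and $(L_r)$ fails for all $r>k-1$. Nor do we find the exact condition for the limit law in (iv) taken by itself.

Section~\ref{sec-BM} compares the walk with Brownian motion, and Section~\ref{sec-over} estimates the overshoot. Theorem~\ref{main} is proved in Section~\ref{sec-V}. Theorems~\ref{slow} and~\ref{converse} are proved in Section~\ref{sec-nec}.

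\section{Comparison with Brownian motions}\label{sec-BM}

The estimates in this section are qualitative and rest on the invariance principle. The Lindeberg Condition is assumed from here on, except in the last paragraph of the paper. It gives $\max_{l\le n}\sigma_l=o(b_n)$ and $b_{n+1}/b_n\to1$. By \cite{Pr56}, it also gives the weak convergence of $X^{(n)}-X^{(n)}(0)$ towards $B$. We use Rosenthal's inequality and the Berry--Esseen inequality from \cite{Pe95}. The latter says that the distribution function of a sum of independent centred variables $Z_l$, with total variance $v$, differs from the corresponding normal one by at most $Cv^{-3/2}\sum\E|Z_l|^3$. The constants $c,C>0$ may change from line to line.

\subsection{Preliminaries.}

Put $n_j=\min\{n\colon b_n\ge2^j\}$, so that $b_{n_j}\sim2^j$. We call $(n_{j-1},n_j]$ the $j$-th {\it block\/} and put $\Lambda_j=\Sigma_{n_j}-\Sigma_{n_{j-1}}$. Under $(L_{k-1})$ we have $\Lambda_j\to0$.

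The {\it gaps\/} of $x$ are $g_i(x)=x_{i+1}-x_i$. For given steps, enlarging the initial gaps preserves survival and increases $\Delta(X(n))$ on $\{\tau>n\}$. If $\E|\xi_n|^{k-1}<\infty$, then
\begin{equation}\label{mart}
\E[\Delta(y+Y(n))]=\Delta(y),\qquad y\in\R^k,
\end{equation}
since the left side is an antisymmetric polynomial with the same leading part as $\Delta$; see \cite{KOR02}.

\begin{lemma}\label{spread}
For every $m$ and all large $n$, with positive probability no gap decreases during $(m,n]$ and every gap grows by at least $b_n$.
\end{lemma}

\begin{proof}
The support of $\xi_l$ has diameter at least $2\sigma_l$. So with positive probability $Y(l)$ is weakly ordered and increases a prescribed gap by at least $\sigma_l$. Since $\max_{l\le n}\sigma_l=o(b_n)$, we have $b_n^{-1}\sum_{m<l\le n}\sigma_l\to\infty$. Now share the times $l$ among the gaps.
\end{proof}

Let ${\tt P}_y,{\tt E}_y$ refer to $B$ started at $y$. By the Karlin--McGregor formula \cite{KM59}, the density of $B(1)$ on $\{T>1\}$ is $q(y,z)=\det[\varphi(z_j-y_i)]$, where $\varphi$ is the standard normal density.

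\begin{lemma}\label{BM}
For $y,z\in W$ we have $q(y,z)\le C\e^{-|z-y|^2/4}\Delta(y)/\Delta_1(y)$. As $y\to0$, the function $q(y,\cdot)/\Delta(y)$ converges in $L^1$ to the density of $\gamma$.
\end{lemma}

\begin{proof}
Split $y$ into clusters by cutting at the gaps larger than one. Within each cluster, replace the rows of the determinant by their divided differences. This extracts a factor comparable to $\Delta(y)/\Delta_1(y)$, and the new entries are at most $C\e^{-(z_j-y_i)^2/4}$ in modulus. Since $|z-y_\pi|\ge|z-y|$ for every permutation $\pi$, the bound follows. As $y\to0$, the divided differences converge to $(-1)^l\varphi^{(l)}(z_j)/l!$, and their determinant is the density of $\gamma$. Use dominated convergence.
\end{proof}

\subsection{One scale.}

Let $r\ge k-1$ and $s=r-k+1$, and put $w_b(y)=\Delta_b(y)(1+|y|/b)^s$. Let $D_a$ be the maximal displacement of walker $a$ during $(m,n]$. Under $\P_{m,y}$,
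\begin{equation}\label{Pi}
\max_{m\le l\le n}w_b(X(l))\le w_b(y)\,\Pi,\qquad \Pi=\prod_{a=1}^k(1+D_a/b)^r.
\end{equation}
Under $(L_r)$, the variables $\Pi$ are uniformly integrable as long as $b_n/b$ is bounded. Indeed, split each step at the level $b$ and centre both parts. By the inequalities of Doob and Rosenthal, the small parts contribute to $D_a/b$ a term with bounded moments of all orders. The large parts contribute a term that is bounded in $L^{r\vee2}$ and tends to zero there as $b\to\infty$.

On two occasions we also kill the walk when it makes a {\it fatal step}, according to one of the following rules.
\begin{enumerate}
\item[(K1)] $Y(l)$ is fatal if $|Y_a(l)|>b_l$ for some $a$.
\item[(K2)] Values $u_l^+\ge Ab_l$ and $u_l^-\le-Ab_l$ are given. The step $Y(l)$ is fatal if $Y_a(l)=u_l^+$ for some $a<k$, or $Y_a(l)=u_l^-$ for some $a>1$.
\end{enumerate}
The constant $A\ge1$ is chosen so that $\kappa A^{k-1}\ge8k$, where $\kappa=\gamma(\min_ig_i>1)$. In both cases the probability of a fatal step in block $j$ tends to zero. For a given starting time and point, let $\mu_n$ be the law of $X(n)$ on the event that the walk is alive at time $n$, and put
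$$
U_n=\mu_n(\Delta),\qquad M_n=\mu_n(w_{b_n}).
$$

\begin{lemma}\label{step}
Assume $(L_r)$ and fix $\Theta>1$. Let $b_m\le b$ and $t=b_n^2-b_m^2\in[b^2/\Theta,\Theta b^2]$. Let $f$ be locally Lipschitz with $|f|+b|\nabla f|\le\Theta w_b$. Then, as $b\to\infty$, uniformly in $m,n,f$ and $y\in W$,
$$
\E_{m,y}[f(X(n));\tau>n]={\tt E}_y[f(B(t));T>t]+o(w_b(y)).
$$
If $b=b_m$, this remains true with fatal steps. Under {\rm(K1)}, $(L_r)$ is not needed.
\end{lemma}

\begin{proof}
Fix $\delta>0$. By the invariance principle, we can couple the increments of $X$ and $B$ so that the paths stay within $\delta b$ of each other, outside an event of probability $o(1)$. If they do, the two survival events differ only when the minimum of some Brownian gap over $[0,t]$ lies within $2\delta b$ of zero. This has probability $O(\delta)$, uniformly in $y$. Also, $|f(X(n))-f(B(t))|\le C\delta w_b(y)\Pi$. The exceptional events, including that of a fatal step, are negligible by \eqref{Pi}, its Brownian analogue and uniform integrability. Under (K1), all moments of $\Pi$ are bounded on the event that no step is fatal.
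\end{proof}

We have ${\tt E}_y[\Delta(B(t));T>t]=\Delta(y)$. For $t\asymp b^2$, Lemma~\ref{BM} and scaling give ${\tt E}_y[w_b(B(t));T>t]\le C\Delta(y)(1+|y|/b)^s$. Hence, as $m\to\infty$ with $\frac32\le b_n/b_m\le\Theta$,
\begin{align}
|U_n-U_m|&\le o(1)M_m,\label{Ustep}\\
M_n&\le C_0U_m+\big(C_0(b_m/b_n)^s1_{\{s>0\}}+o(1)\big)M_m.\label{Mstep}
\end{align}
Here $C_0$ does not depend on $\Theta$, and $o(1)$ does not depend on the start.

\subsection{Many scales.}

\begin{lemma}\label{limit}
Assume $(L_{k-1})$. Suppose that $\mu_n(\Delta_{b_n})=O(U_n)$ and that $\limsup_n\mu_n(\Delta;|y|>Rb_n)/U_n\to0$ as $R\to\infty$. Then $U_n/U_m\to1$ if $n\ge m\to\infty$ with $b_n/b_m$ bounded, and
\begin{equation}\label{conv}
b_n^p\,U_n^{-1}\mu_n(b_n\,\cdot\,)\to\gamma\qquad\mbox{weakly}.
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, compare $U_n$ and $U_m$ with the value at an earlier time, using \eqref{Ustep} with $s=0$. Now let $f$ be bounded and Lipschitz, and choose $m$ with $b_n/b_m\to\Theta$. By Lemma~\ref{step},
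$$
b_n^p\mu_n(f(\cdot/b_n))=\int\mu_m(\d y)\,b_n^p\,{\tt E}_y[f(B(t)/b_n);T>t]+o(U_m).
$$
By Lemma~\ref{BM}, the integrand is at most $C\Delta(y)$ in modulus. On $\{|y|\le Rb_m\}$, its ratio to $\Delta(y)$ is uniformly close to $\gamma(f)$ if $\Theta$ is large. Let $n$, $\Theta$ and $R$ tend to infinity, in this order.
\end{proof}

\begin{prop}\label{stable}
Assume $(L_r)$ with $r>k-1$, and put $y_m=b_m(1,\dots,k)$. There are $m_0$, $L$ and $\theta\ge4$ with the following properties.
\begin{enumerate}
\item[(i)] Start at $(m,y_m)$ with $m\ge m_0$, with or without {\rm(K2)}. Then $M_n\le LU_n$ whenever $b_n\ge\theta b_m$, and $U_n\ge\frac34\Delta(y_m)$ if also $b_n\le\theta^3b_m$. Moreover, \eqref{conv} holds as $b_n/b_m\to\infty$, uniformly in $m\ge m_0$.
\item[(ii)] Without fatal steps and for any start, $M_n\le LU_n$ for all large $n$, and the conclusions of Lemma~\ref{limit} hold.
\end{enumerate}
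\end{prop}

\begin{proof}
Take $\theta\ge4$ with $C_0\theta^{-s}\le\frac14$. Take $L\ge3C_0$ at least as large as the constant $w_{b_m}(y_m)/\Delta(y_m)$. For $m\ge m_0$ and $\theta\le b_n/b_m\le\theta^3$, \eqref{Ustep} and \eqref{Mstep} give
\begin{equation}\label{cone}
|U_n-U_m|\le M_m/(4L),\qquad M_n\le C_0U_m+\tfrac13M_m.
\end{equation}
If $M_m\le LU_m$, then $U_n\ge\frac34U_m$ and $M_n\le\frac23LU_m\le LU_n$. Iteration gives the inequalities in (i). Since $\mu_n(\Delta;|y|>Rb_n)\le R^{-s}M_n$, the proof of Lemma~\ref{limit} applies, uniformly in the start.

In particular, $U_n=b_n^{o(1)}$ for the start in (i). By Lemma~\ref{spread} and monotonicity in the gaps, $U_n\ge b_n^{-o(1)}$ for every start. Suppose that $M_m>LU_m$ for all large $m$. Then \eqref{cone} gives $M_n\le\frac23M_m$, so $U_n\le M_n$ decays like a power of $b_n$. This is a contradiction. Hence $M_m\le LU_m$ for some $m\ge m_0$, and (ii) follows as before.
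\end{proof}

\section{The overshoot}\label{sec-over}

We now need a quantitative version of \eqref{Ustep}, with an error that is linear in the $\Lambda_j$. The difficulty is that the mass near a wall can be much larger than its Brownian counterpart just after a step of large variance. We deal with this by charging each pair of steps to the larger of the two.

\subsection{Walks with random signs.}

\begin{lemma}\label{signs}
Let $0\le h_1,\dots,h_N\le2b$ and $x>0$. Let $S_n=x+\sum_{l\le n}\epsilon_lh_l$ with independent fair signs $\epsilon_l$, and let $\varrho=\inf\{n\colon S_n\le0\}$. Put $v=b^{-2}\sum_{l\le N}h_l^2$ and $H=b^{-2}\sum_{l\le N}h_l^3$. If $\sum_{l\le m}h_l^2\ge b^2/4$, then
$$
\E\big[|S_\varrho|;m<\varrho\le N\big]\le CH\e^{3v-x/b},
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The exponential martingale gives $\P(\varrho\le N)\le\e^{v/2-x/b}$. This settles the case $H\ge cb$, and also the contribution of $\{|S_\varrho|\le2H\}$. So we may assume that all $h_l/b$ are small. Split the first $m$ steps into three stretches, each of variance at least $b^2/16$. Let the second stretch end at $m'$.

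Let $F(z)$ be the expectation in the lemma for the walk started at time $m'$ in $z>0$. An overshoot larger than $2H$ keeps its time, and at least half of its size, if the path is raised by at most $H$. So it remains to bound
\begin{equation}\label{smooth}
\frac2H\int_0^\infty F(z)\,\P(z-H\le S_{m'}\le z)\,\d z.
\end{equation}
By the Berry--Esseen inequality, the increment over either of the first two stretches lies in a given interval of length $H$ with probability at most $CH/b$. If $S_{m'}\le z<x$, then one of the two increments is at most $(z-x)/2$, which has probability at most $\e^{2v+(z-x)/b}$. Hence, for all $z$, the probability in \eqref{smooth} is at most $C(H/b)\e^{2v+(z-x)/b}$. It therefore suffices to prove
\begin{equation}\label{leb}
\int_0^\infty\e^{z/b}F(z)\,\d z\le C\e^{v/2}Hb.
\end{equation}

For functions on $(0,\infty)$, extended by zero, put $Q_lf(u)=\frac12(f(u+h_l)+f(u-h_l))$, and let $\phi_l(u)=\frac12(h_l-u)^+$. The operator $Q_l$ is symmetric for the Lebesgue scalar product, and $F=\sum_{n>m}Q_{m'+1}\cdots Q_{n-1}\phi_n$. So the left side of \eqref{leb} equals
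$$
\sum_{n>m}\int_0^\infty\phi_n(u)\,\E\big[\e^{S^*/b};\mathcal S\big]\,\d u.
$$
Here the reversed walk starts at $u\le2b$ and makes the steps $n-1,\dots,m'+1$, its endpoint is $S^*$, and $\mathcal S$ is the event that it stays positive. Let
$$
d_n(u)=\sum_{m'<l<n}Q_{n-1}\cdots Q_{l+1}\phi_l(u)
$$
be its expected overshoot. Both $1_{\mathcal S}$ and $(S^*-u)^+$ are increasing functions of the signs, so they are positively correlated \cite{Ha60}; a bound of this type is also used in \cite{DSW18}. The reversed walk covers the third stretch, so $\E(S^*-u)^+\ge cb$. Thus $\P(\mathcal S)\le C\,\E[S^*/b;\mathcal S]$. Using $\e^z\le1+2\sinh z$ for $z\ge0$, and stopping the martingale $\sinh(\cdot/b)/\prod\cosh(h_l/b)$, we obtain
$$
\E\big[\e^{S^*/b};\mathcal S\big]\le C\,\E[\sinh(S^*/b);\mathcal S]\le C\e^{v/2}\,\frac{u+d_n(u)}b.
$$
Now $\int\phi_n(u)u\,\d u=h_n^3/12$. Furthermore,
$$
\sum_n\langle\phi_n,d_n\rangle\le\sum_{l<n}\langle\phi_n,Q_{n-1}\cdots Q_{l+1}\phi_l\rangle
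=\sum_{l<n}\langle\phi_l,Q_{l+1}\cdots Q_{n-1}\phi_n\rangle.
$$
For fixed $n$, the terms with $h_l\le h_n$ sum to at most $h_n\int\phi_n=h_n^3/4$. This is because the reversed walk exits only once, and at these steps its overshoot is at most $h_n$. For fixed $l$, the terms with $h_n<h_l$ sum to at most $h_l^3/4$, by the same argument for the forward walk. Since $\sum h_l^3=Hb^2$, \eqref{leb} follows.
\end{proof}

\subsection{The overshoot of $k$ walks.}

Let $\mathcal G_i$ be the $\sigma$-field generated by the unordered pairs $\{Y_i(l),Y_{i+1}(l)\}$ and the steps of all other walkers. The increments of the centre $\frac12(X_i+X_{i+1})$ are $\mathcal G_i$-measurable. Given $\mathcal G_i$, the gap $g_i(X)$ is a walk with fair signs and step sizes $h_l=|Y_{i+1}(l)-Y_i(l)|$. Let $\tau_i$ be the first time at which $g_i(X)\le0$, and let $d=|g_i(X(\tau_i))|$.

\begin{prop}\label{over}
Assume $(L_{k-1})$. For large $j$, $b=2^j$, $i<k$ and $y\in W$,
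$$
\E_{n_{j-2},y}\Big[\frac d{b+d}\,\Delta_b(X(\tau_i));\,n_{j-1}<\tau_i\le n_j\Big]\le C(\Lambda_{j-1}+\Lambda_j)\Delta_b(y).
$$
\end{prop}

\begin{proof}
Put $\Lambda=\Lambda_{j-1}+\Lambda_j$. By \eqref{Pi} with $r=k-1$, the integrand is at most $\Delta_b(y)\Pi$. Let $\mathcal E\in\mathcal G_i$ be the event that $|Y_a(l)|\le b$ throughout both blocks. Separating the step $Y_a(l)$ from the others gives $\E[\Pi;|Y_a(l)|>b]\le C\lambda_l$. So $\mathcal E^{\rm c}$ contributes at most $C\Lambda\Delta_b(y)$.

Let $Z_l=h_l^2$ if $|Y_i(l)|,|Y_{i+1}(l)|\le b$, and $Z_l=0$ otherwise. Summing over block $j-1$, we have $\sum\E Z_l\sim\frac38b^2$ and $\sum\E Z_l^2\le Cb^4\Lambda$. The inequality $\E\e^{-tZ_l}\le\exp(-t\E Z_l+\frac12t^2\E Z_l^2)$ then gives $\P(\sum Z_l<b^2/4)\le\e^{-c/\Lambda}$. Since $\E[\Pi^2;\mathcal E]\le C$, the part of $\mathcal E$ where $\sum Z_l<b^2/4$ also contributes at most $C\Lambda\Delta_b(y)$.

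On the rest of $\mathcal E$, let $D$ be the maximal displacement of the centre and of the walkers outside the pair. It is $\mathcal G_i$-measurable. At time $\tau_i$ both members of the pair are within $b$ of the centre. Hence
$$
\Delta_b(X(\tau_i))\le C\Delta_b(y)(1+D/b)^p(1+g_i(y)/b)^p.
$$
Apply Lemma~\ref{signs} given $\mathcal G_i$, with $x=g_i(y)$. Its factor $\e^{-x/b}$ absorbs the last factor above, and we are left with the bound
$$
C\Delta_b(y)\sum_l\E\big[(h_l/b)^3\,\e^{3v}(1+D/b)^p;\mathcal E\big].
$$
On $\mathcal E$, deleting the $l$-th step changes $\e^{3v}(1+D/b)^p$ by a bounded factor and removes its dependence on $h_l$. The expectation of this variable on $\mathcal E$ is bounded, because the steps are at most $b$ and have total variance $O(b^2)$. So the $l$-th term is at most $C\lambda_l$.
\end{proof}

By \eqref{mart},
\begin{equation}\label{incr}
U_n-U_{n-1}=-\E[\Delta(X(n));\mbox{the walk dies at time }n].
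\end{equation}
If $\tau=\tau_i$, then $|\Delta(X(\tau))|\le\frac d{b+d}\Delta_b(X(\tau))$. A fatal step at time $n$ contributes at most $C\lambda_n\mu_{n-1}(\Delta_b)$. So, for large $j$ and any start not later than $n_{j-2}$,
\begin{equation}\label{block}
\sum_{n_{j-1}<n\le n_j}\E\big[|\Delta(X(n))|;\mbox{the walk dies at time }n\big]\le C(\Lambda_{j-1}+\Lambda_j)M_{n_{j-2}}.
\end{equation}
In the setting of Proposition~\ref{stable}, once $M_n\le LU_n$ holds from time $n_{j-2}$ on, this and \eqref{Ustep} give
\begin{equation}\label{ratio}
|U_{n_j}/U_{n_{j-1}}-1|\le C(\Lambda_{j-1}+\Lambda_j).
\end{equation}

\section{Existence of $V$, and convergence towards Dyson's Brownian motions}\label{sec-V}

In this section we assume $\Sigma_\infty<\infty$ and prove Theorem~\ref{main}. We take $r=k-1$, so that $w_b=\Delta_b$, unless stated otherwise.

\begin{prop}\label{Vexist}
Assertions {\rm(i)}, {\rm(ii)} and {\rm(v)} of Theorem~\ref{main} hold, and $U_n\to V(m,x)$ for the start $(m,x)$. Moreover, for $m\le n$ and $x\in W$,
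\begin{equation}\label{UB}
\E_{m,x}[\Delta_{b_n}(X(n));\tau>n]\le C\Delta_{b_m}(x),\qquad V(m,x)\ge c_m\Delta_1(x),
\end{equation}
where $C$ does not depend on $m,n,x$, and $c_m>0$ does not depend on $x$.
\end{prop}

\begin{proof}
Let $b\ge b_m$ be large, and let $i$ be minimal with $2^i\ge2b$. For $j\in\{i,i+1\}$, \eqref{Pi} and Lemma~\ref{step} give $M_{n_j}\le C\Delta_b(x)$ and $U_{n_j}=\Delta(x)+o(\Delta_b(x))$. Put $M^*_J=\max_{i\le j\le J}M_{n_j}$. Since $\sum_{j\ge i}\Lambda_j=o(1)$ as $b\to\infty$, \eqref{incr} and \eqref{block} give
\begin{equation}\label{close}
|U_{n_j}-\Delta(x)|\le o(1)\big(\Delta_b(x)+M^*_J\big),\qquad i\le j\le J.
\end{equation}
Inserting this in \eqref{Mstep} yields $M^*_J\le C\Delta_b(x)+o(1)M^*_J$. So $M^*_J\le C\Delta_b(x)$ for all $J$. Take $b$ to be the larger of $b_m$ and a large constant, and use \eqref{Pi} between the ends of blocks. This proves the first bound in \eqref{UB}.

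Summing \eqref{block} proves (i). Since $\tau<\infty$ almost surely, \eqref{incr} gives $U_n\to V(m,x)$, and \eqref{close} gives (v). In particular $0\le V(m,x)\le C\Delta_{b_m}(x)$. The regularity of $V$ follows from the Markov property and dominated convergence.

By (v), for large $n$,
\begin{equation}\label{bulk}
V(n,y)\ge\tfrac12\Delta(y)\qquad\mbox{if }\min_ig_i(y)\ge b_n.
\end{equation}
On the event in Lemma~\ref{spread} we have $\Delta(X(n))\ge\Delta_1(x)$. Regularity and \eqref{bulk} now give the second bound in \eqref{UB}.
\end{proof}

\begin{lemma}\label{tight}
For every $m$ and $x\in W$,
$$
\lim_{R\to\infty}\sup_{n\ge m}\E_{m,x}\Big[\Delta_{b_n}(X(n));\tau>n,\ \max_{l\le n}|X(l)|>Rb_n\Big]=0.
$$
\end{lemma}

\begin{proof}
Fix a large $m_1$. Using \eqref{UB} before and after time $l$, we see that the paths with $\max_a|Y_a(l)|>b_l$ contribute at most $C\lambda_l\Delta_{b_m}(x)$. The sum over $l>m_1$ is small. Given $m_1$, the paths with $\max_{l\le m_1}|X(l)|>R_1$ contribute little if $R_1$ is large. So we may start at time $m_1$ in a bounded set and impose (K1).

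For this walk use the weight $w_b$ with $s=1$. By \eqref{UB}, $U_n$ is bounded. Then \eqref{Mstep}, with a large fixed ratio $b_n/b_m$, shows that $M_n$ is bounded. By \eqref{Pi} and Markov's inequality, the paths on which $|X|$ exceeds $Rb_n$ during block $j$ have $\Delta_{2^j}$-weight at most $C2^j/(Rb_n)$ at the end of that block, or at time $n$ if this comes first. By \eqref{UB}, the same bound holds for their $\Delta_{b_n}$-weight at time $n$. Summing over the blocks that begin before $n$ gives $O(1/R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove (iii), (iv) and (vi). Proposition~\ref{Vexist} and Lemma~\ref{tight} verify the assumptions of Lemma~\ref{limit}, and \eqref{conv} is (iv).

Up to time $n$, the measure $\P_{m,x}(\,\cdot\mid\tau>N)$ has the density $1_{\{\tau>n\}}\P_{n,X(n)}(\tau>N)/\P_{m,x}(\tau>N)$. By (iv), it converges to the density of $\widehat\P_{m,x}$. Scheff\'e's lemma gives (iii).

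For (vi), start at $(m,b_nx_n)$ with $b_m=O(b_n)$ and $x_n\to x\in W$, and let $(b_N^2-b_m^2)/b_n^2\to t$. By (v) and the invariance principle, the rescaled path and the density $1_{\{\tau>N\}}V(N,X(N))/V(m,b_nx_n)$ converge jointly in law to $B$ and $1_{\{T>t\}}\Delta(B(t))/\Delta(x)$. All these densities have mean one, so they are uniformly integrable. Hence the transformed walk converges towards Dyson's Brownian motions started at $x$.

Under $\widehat\P_{0,x}$, \eqref{conv}, (v) and Lemma~\ref{tight} show that $X^{(n)}(\delta)$ converges to the Hermite ensemble dilated by $\sqrt\delta$. The preceding paragraph then gives convergence on $[\delta,\infty)$. Since $V(l,\cdot)\le C\Delta_{b_l}$, Lemma~\ref{tight} also shows that $\sup_{t\le\delta}|X^{(n)}(t)|$ is of order $\sqrt\delta$ in probability, uniformly in large $n$. Let $\delta\downarrow0$.
\end{proof}

\section{Necessity of the Series Condition}\label{sec-nec}

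We show that the increments \eqref{incr} add up to a gain of order $\Sigma_n$. There are two obstacles. First, $\Delta(X(\tau))$ is positive when a walker jumps over two others, so large steps contribute with both signs. Second, small steps may produce no overshoot at all if the gaps lie on a suitable lattice.

\subsection{The effect of a single jump.}

For $x\in W$ and $u\in\R$, with $e_a$ the unit vectors, put
$$
G(x,u)=-\sum_{a=1}^k\Delta(x+ue_a)1_{\{x+ue_a\notin W\}}.
$$
The next proof uses the interlacing of zeros and poles that also underlies Kerov's transition measures \cite{Ke93}.

\begin{lemma}\label{jump}
We have $\sum_a\Delta(x+ue_a)=k\Delta(x)$ and $G(x,u)\ge0$.
\end{lemma}

\begin{proof}
By the symmetry $x\mapsto(-x_k,\dots,-x_1)$, we may assume $u>0$. Let $N(t)$ be the number of intervals $[x_a-u,x_a]$ that contain $t$, and put
$$
R(z)=\prod_a\frac{z-x_a+u}{z-x_a}=\exp\int\frac{N(t)}{z-t}\,\d t.
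$$
The residue of $R$ at $x_a$ is $u\Delta(x+ue_a)/\Delta(x)$. The residues sum to $ku$, which is the first claim.

Let $[\alpha_i,\beta_i]$ be the components of $\Omega=\{N\ge1\}$. Then $x+ue_a\in W$ if and only if $x_a$ is one of the $\beta_i$. So we must show that the residues at the $\beta_i$ sum to at least $ku$. Write
$$
R_0(z)=\prod_i\frac{z-\alpha_i}{z-\beta_i}=1+\sum_i\frac{\rho_i}{z-\beta_i}.
$$
Here $\rho_i>0$ and $\sum\rho_i=|\Omega|$, and $R_0<0$ in the interior of $\Omega$. On $\Omega$, the function $N-1$ is nonnegative and vanishes near each $\beta_i$. Using $\e^w\ge1+w$, we find that the sum in question is
$$
\sum_i\rho_i\exp\int_\Omega\frac{N(t)-1}{\beta_i-t}\,\d t
\ge|\Omega|+\int_\Omega(N(t)-1)(1-R_0(t))\,\d t\ge\int N=ku.\qedhere
$$
\end{proof}

\subsection{The mass near a wall.}

In this subsection and the next we assume $(L_r)$ with $r>k-1$. We consider one fixed walk as in Proposition~\ref{stable}(i) or (ii). Call $j$ {\it good\/} if $\Lambda_i\le2^{(j-i)/2}\Lambda_j$ for all $i\le j$. For every $j$ there is a good $i\le j$ with $\Lambda_j\le2^{-(j-i)/2}\Lambda_i$. Therefore
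\begin{equation}\label{good}
\sum_{j\le J}\Lambda_j\le4\sum_{j\le J,\ j\ {\rm good}}\Lambda_j.
\end{equation}

\begin{lemma}\label{wall}
Fix $c_1>0$. There is $c>0$ such that the following holds for all large good $j$, with $b=2^j$, $\eta=c_1\Lambda_jb$ and $U=U_{n_{j-1}}$. For $n$ in block $j$ and $\eta\le u\le b/20$,
$$
\mu_{n-1}\big(g_1\le2u,\ g_i\ge b\mbox{ for }i\ge2\big)\ge c\,Uu^2b^{-p-2}.
$$
\end{lemma}

\begin{proof}
Put $m=n_{j-2}$ and $H=C_1\Lambda_jb$, with a large constant $C_1\ge c_1$ to be chosen. Since $j$ is good, $H\ge c\sqrt b\to\infty$. Also $H=o(b)$.

\smallskip
{\it Step 1: intervals of length $H$.} Let $\delta>0$ be small, and choose $m_1$ with $b_m^2-b_{m_1}^2\sim\delta^2b^2$. Let $I\subset[b/30,b]$ be an interval of length $H$. Start at $(m_1,y)$, with $g_1(y)$ within $\delta b$ of $I$ and all other gaps at least $6b$. We claim that, with probability at least $cH/b$, the walk is alive at time $m$ with $g_1\in I$ and all other gaps at least $5b$.

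With probability at least $c$, the walkers $2,\dots,k$ move by at most $\delta b$. Given their paths, we need walker $1$ to move by at most $b/100$ and to have its increment in a certain interval of length $H$ within $3\delta b$ of zero. Apply the Berry--Esseen inequality to its steps truncated at $b$. The error is at most $C_\delta\Lambda_{j-2}\le2C_\delta\Lambda_j$. So, if $C_1$ is large given $\delta$, the increment lies in that interval with probability at least $cH/(\delta b)$, with an absolute constant $c$. Likewise, the increment over either half of the variance lies in any given interval of length $H$ with probability at most $CH/(\delta b)$. A displacement above $b/100$ requires a displacement above $b/200$ within one half, which has probability at most $C\delta^2$. Conditioning on that half, we see that such paths contribute at most $C\delta H/b$. The claim follows for small $\delta$, which we now fix together with $C_1$.

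\smallskip
{\it Step 2: intervals of length $\eta$.} We show that, for every interval $I'\subset[b/20,b]$ of length $\eta$,
\begin{equation}\label{fine}
\mu_m\big(g_1\in I',\ g_i\ge5b\mbox{ for }i\ge2\big)\ge c\,U\eta\,b^{-p-1}.
\end{equation}
The idea is to adjust the first gap at the much earlier time $m'$ with $b_{m'}\sim H$. Since $j$ is good, the $\Lambda_i$ of the blocks between $m'$ and $n_j$ sum to at most $C(b/H)^{1/2}\Lambda_j=o(1)$. By \eqref{ratio}, $U_{m'}\sim U$.

Consider also the auxiliary walk started at $(m',y_{m'})$ and driven by the same steps. By Proposition~\ref{stable}(i) and \eqref{ratio}, its own value of $U_{m_1}$ is at least $cH^p$, and it satisfies \eqref{conv} at time $m_1$. Take $I=[\min I'-H,\min I']$ in Step~1. We find that, with probability at least $c(H/b)^{p+1}$, the auxiliary walk is alive at time $m$ with first gap $g^*\in I$ and all other gaps at least $5b$.

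This event and $g^*$ depend only on the steps after $m'$. Given such steps, the original walk realises the event in \eqref{fine} if it is alive at time $m'$ with all gaps at least $b_{m'}$ and $g_1-b_{m'}\in I'-g^*$. Now $I'-g^*$ is a subinterval of $[0,2H]$ of length $(c_1/C_1)H$. By \eqref{conv} at time $m'$, the probability of this is at least $cU_{m'}H^{-p}$. Multiplying the two bounds gives \eqref{fine}.

\smallskip
{\it Step 3: approaching the wall.} Consider the steps in $(m,n-1]$ and condition on $\mathcal G_1$. For a suitable $\delta_j\to0$, the following event has probability at least $c$: all steps are at most $\delta_jb$ in modulus, $b^2/4\le\sum h_l^2\le3b^2$, and the centre of the pair and the other walkers move by at most $b$. On this event consider the reversed gap
$$
S(l)=u+g_1(X(l))-g_1(X(n-1)),\qquad l=n-1,\dots,m.
$$
Put $\beta=b/10$. Stop $S$ when it leaves $(0,\beta)$ or reaches time $m$, and call the stopped value $S^*$. Then $e:=\E(S^*)^+\ge u$ and $\E(S^*)^-\le e$, so $\E(S^*)^2\le3\beta e$. Comparing with the quadratic variation, we see that $S$ stays in $(0,\beta)$ with probability at most $12\beta e/b^2$. Hence $e\le2\beta\,\P(S^*\ge\beta)+12\beta^2e/b^2$, and so $\P(S^*\ge\beta)\ge cu/b$. After that, $S$ moves by at most $\beta/2$ with probability at least $c$, by the invariance principle.

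Thus, with probability at least $cu/b$, $S$ stays in $(0,b/4]$ and $S(m)\ge b/20$. Suppose that, in addition, $g_1(X(m))\in S(m)+[0,u]$ and the other gaps at time $m$ are at least $5b$. Then the walk survives until time $n-1$, and at that time $g_1\le2u$ and the other gaps are at least $b$. The additional event concerns the past before $m$, and by \eqref{fine} it has probability at least $cUu\,b^{-p-1}$.
\end{proof}

\subsection{The growth of $U_n$.}

\begin{prop}\label{growth}
For the walks of Proposition~\ref{stable}, there are $c,C>0$ with $\log U_n\ge c\,\Sigma_n-C$ for all large $n$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,\frac1{20})$. Let $j$ be large, $b=2^j$ and $U=U_{n_{j-1}}$, and let $n$ run through block $j$. Then $U_n\sim U$ and $M_n\le CU$. Call the step $Y(n)$ {\it small\/} if $\max_a|Y_a(n)|\le\eps b$, and {\it large\/} otherwise. Let $\lambda_n'$ and $\lambda_n''$ be the expectations of $\psi(|\xi_n|/b)$ on $\{|\xi_n|>\eps b\}$ and on its complement. Their sum is at least $c_2\lambda_n$. The constants $c,c_i,C$ do not depend on $\eps$, but the $o$-terms may. We split \eqref{incr} into three parts.

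\smallskip
{\it Large steps.} Steps with two coordinates above $\eps b$ contribute $O(\lambda_n^2)U$. If only one coordinate exceeds $\eps b$, we may replace the others by zero at the cost $o(\lambda_n)U$. Indeed, $\Delta1_{\R^k\setminus W}$ is continuous with gradient at most $C\Delta_b/b$, and $\sigma_n=o(b)$. So large steps contribute
$$
\E\big[\mu_{n-1}(G(\cdot,\xi_n));|\xi_n|>\eps b\big]+o(\lambda_n)U.
$$
Under (K2), $G(x,u)$ must be replaced by $G^*(x,u)=\Delta(x+ue_a)-k\Delta(x)$ at the values $u=u_n^\pm$. Here $a=k$ for $u>0$ and $a=1$ for $u<0$. By Lemma~\ref{jump}, $G\ge G^*$.

If all gaps of $x$ exceed $b_n$, then $\Delta(x+ue_a)\ge|u|^{k-1}b_n^{p-k+1}$. By \eqref{conv} and the choice of $A$,
$$
\mu_{n-1}(G^*(\cdot,u))\ge\tfrac\kappa4(|u|/b_n)^{k-1}U_{n-1}\qquad\mbox{for }|u|\ge Ab_n.
$$
For $\eps b<|u|<Ab_n$, use $G\ge0$ and restrict to the set where $|u|/4\le g_1\le|u|/2$ and all other gaps exceed $(A+1)b_n$. There only one of the $k$ jumps leaves $W$, and it creates a single inversion. So $G\ge c|u|b^{p-1}$ on this set. By \eqref{conv}, its mass is at least $cUu^2b^{-p-2}$. Altogether, large steps contribute at least $(c\lambda_n'-o(\lambda_n))U$.

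\smallskip
{\it Small steps with $\Delta(X(\tau))>0$.} At time $\tau$ there are at least two inverted pairs, and one of them consists of neighbours. The members of another are at distance at most $2\eps b$. So $\Delta(X(\tau))\le2\eps\frac d{b+d}\Delta_b(X(\tau))$. By Proposition~\ref{over}, these steps contribute at least $-C\eps(\Lambda_{j-1}+\Lambda_j)U$ over the block.

\smallskip
{\it The remaining small steps.} Their contribution is nonnegative. Let $j$ be good, and put $h=Y_1(n)-Y_2(n)$. If the step is small and $h\ge4\eta$, apply Lemma~\ref{wall} with $u=h/4$. From the set in that lemma the step leads to $-\Delta(X(n))\ge chb^{p-1}$. So these steps contribute at least
$$
c\,U\sum_n\E\big[(h/b)^3;h\ge4\eta,\ Y(n)\mbox{ small}\big].
$$
The mean of $\xi_n$ given $\{|\xi_n|\le\eps b\}$ is $O(b\lambda_n)$. By symmetry and Jensen's inequality,
$$
\E[(h/b)^3;h>0,\ Y(n)\mbox{ small}]\ge c_3\lambda_n''-o(\lambda_n).
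$$
The values $0<h<4\eta$ account for at most $4\eta b^{-3}\sum_n\sigma_n^2\le4c_1\Lambda_j$ over the block. Take $c_1=c_2c_3/16$. If $\sum_n\lambda''_n\ge c_2\Lambda_j/2$, the present steps contribute at least $c\Lambda_jU$. Otherwise $\sum_n\lambda'_n\ge c_2\Lambda_j/2$, and the large steps do.

\smallskip
We have shown that, for large $j$,
$$
U_{n_j}/U_{n_{j-1}}-1\ge c\Lambda_j1_{\{j\ {\rm good}\}}-C\eps(\Lambda_{j-1}+\Lambda_j).
$$
Take logarithms, using \eqref{ratio} and $\Lambda_j\to0$. Sum over $j$, apply \eqref{good}, and choose $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
Everything except \eqref{logU} is contained in Proposition~\ref{stable}(ii). The upper bound in \eqref{logU} follows from \eqref{ratio}, and the lower bound is Proposition~\ref{growth}.
\end{proof}

\subsection{Proof of Theorem~\ref{converse}.}

Assume the Lindeberg Condition and $\Sigma_\infty=\infty$. Splitting the sum at $b_l=\eps b_n$ shows that $\sum_{l\le n}\E[\xi_l^2;|\xi_l|>b_l]=o(b_n^2)$. Put
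$$
\bar\xi_n=\max\{-2Ab_n,\min\{\xi_n,2Ab_n\}\},\qquad \xi_n'=\bar\xi_n-\E\bar\xi_n,
$$
and let $\xi_n''$ be the centred version of $\xi_n$ conditioned on $\{|\xi_n|\le2Ab_n\}$. Both $(\xi_n')$ and $(\xi''_n)$ satisfy $(L_r)$ for every $r$, with norming sequences asymptotic to $b_n$. Also, $\E\bar\xi_n=o(b_n)$. Centering does not affect the gaps.

\smallskip
{\it Case 1: $\sum_n\E|\xi_n'/b_n|^3=\infty$.} Consider the walk with steps $\xi'_n$, started as in Proposition~\ref{stable}(i) at a late time $m$. Impose (K2) with $u_n^\pm=\pm2Ab_n-\E\bar\xi_n$. By Proposition~\ref{growth} and \eqref{conv}, its survival probability multiplied by $b_n^p$ tends to infinity. As long as it is alive, the only steps that have been shortened are upward steps of walker $k$ and downward steps of walker $1$. Restoring them enlarges the gaps. By Lemma~\ref{spread} and monotonicity, $b_n^p\P_x(\tau>n)\to\infty$.

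\smallskip
{\it Case 2: $\sum_n\E|\xi_n'/b_n|^3<\infty$.} Then $\sum_n\P(|\xi_n|>2Ab_n)<\infty$, and $(\xi_n'')$ satisfies the assumptions of Theorem~\ref{main}. Let $V''$ be its regular function. Moreover,
\begin{equation}\label{bigsum}
\sum_n\E\big[|\xi_n/b_n|^{k-1};|\xi_n|>2Ab_n\big]=\infty.
\end{equation}
Otherwise $\sum_n|\E\bar\xi_n|/b_n$ would be finite, and hence so would $\Sigma_\infty$.

For $n\le N$, consider the following event. The vector $Y(n)$ is weakly ordered, and $Y_k(n)>2Ab_n$ or $Y_1(n)<-2Ab_n$. All other steps $Y_a(l)$ with $l\le N$ are at most $2Ab_l$ in modulus. These events are disjoint. The restriction on the other steps has probability bounded away from zero, and under it they have the conditioned laws.

Let $n$ be large. By Theorem~\ref{main}(iv), the conditioned walk is alive at time $n-1$, with all gaps at least $2b_n$, with probability at least $cb_n^{-p}$. The step at time $n$ decreases no gap. If $u$ is its exceptional coordinate, it leaves an outer gap of at least $|u|/A$. By \eqref{bulk},
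$$
V''(n,X(n))\ge c\,b_n^{p-k+1}|u|^{k-1}.
$$
For each of the finitely many remaining $n$, the second bound in \eqref{UB} gives the same estimate on an event of positive probability, with a constant depending on $n$. Now apply Theorem~\ref{main}(iv) after time $n$, and use Fatou's lemma. We find that $\liminf_Nb_N^p\P_x(\tau>N)$ is at least a positive multiple of the series \eqref{bigsum}. This proves the first assertion.

\smallskip
Finally, assume only the Centering Assumption, and suppose that (i)--(vi) hold. It remains to derive the Lindeberg Condition, since the first assertion and (iv) then force $\Sigma_\infty<\infty$. Let $F$ be a bounded continuous functional of the path on $[0,1]$, and let $f$ be continuous with compact support in $W$. By (v) and (vi),
$$
\E_{0,b_nx}\big[F(X^{(n)})f(X(n)/b_n);\tau>n\big]\to{\tt E}_x[F(B)f(B(1));T>1].
$$
If the gaps of $x$ are large, then ${\tt P}_x(T>1)$ is close to one. Hence the increments of the unconditioned process $X^{(n)}$ converge weakly to those of $B$ on $[0,1]$. In particular, the steps $\xi_l/b_n$, $l\le n$, are uniformly negligible, and their sum is asymptotically standard normal. The Lindeberg--Feller theorem gives $(L_2)$. \qed

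\end{document}
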